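# Which angular oscillations measure the moment of inertia of a supersolid?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scissors frequency of a two-dimensional dipolar supersolid hardly changes when superfluidity is lost, and existing remedies require the amplitudes of a multimode signal. We trace this failure to a selection rule and show how to avoid it. In a weakly deformed trap, the angular response is a single mode with frequency set by the moment of inertia if and only if the deformation overlaps with the density of the crystal. For a hexagon this excludes an elliptical trap, but allows a sixfold one. When the deformation is a Bessel pattern, the shift of the center-of-mass mode measures the restoring torque. The moment of inertia per atom then follows from three frequencies and the wave number of the pattern, without response amplitudes or a calibration of the potential. We prove an explicit error bound, valid both in extended Gross-Pitaevskii theory and for the exact many-body ground state.

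---

A superfluid does not fully follow a slowly rotating container. The resulting reduction of the moment of inertia $\Theta$ is Leggett's criterion for supersolidity [1]. In trapped gases it is usually sought through the scissors mode [2], in which an elliptical trap serves as a torsion spring. This approach has been carried over to short chains of dipolar droplets [3,4].

For supersolids with two-dimensional structure [5], Norcia *et al.* [6] found that it fails. In their experiments and simulations, the dominant frequency stayed near the irrotational prediction, and in the simulations it did so even for isolated droplets. Their hexagonal states also had a soft mode that was barely visible in the angular signal. Roccuzzo, Recati and Stringari [7], building on Ref. [8], showed that $\Theta$ can still be recovered from a weighted integral over the whole spectrum. This requires relative amplitudes and is sensitive to weak lines at low frequency. Gallemí and Santos found the same sensitivity in honeycomb supersolids [9]. Other probes of the superfluid fraction address linear or annular supersolids [10,11], or a modulation imposed by an external lattice [12]. To our knowledge, no method obtains $\Theta$ for a two-dimensional supersolid from frequencies alone with a controlled error.

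Here we give such a method. We first determine which weak trap deformations produce a single-mode response, which also explains the findings of Ref. [6]. We then choose a deformation whose spring constant can itself be read from a frequency. All results are analytical, and the proofs are in the supplemental materials.

We consider $N$ bosons of mass $M$ at zero temperature. Their interactions are invariant under translations in the $xy$ plane and rotations about $z$, as for dipoles polarized along $z$. With polar coordinates $r,\theta$ in the plane, the trap is

$$
V=\tfrac12M(\omega_\perp^2r^2+\omega_z^2z^2)+W,\qquad W=\epsilon\,h(r)\cos\ell\theta ,\quad \epsilon>0. \tag{1}
$$

The elliptical trap has $\ell=2$ and $h=-M\omega_\perp^2r^2/2$. We write $\rho$ for the density and $\langle f\rangle=N^{-1}\int\rho f$.

Each mode, of frequency $\omega_1\le\omega_2\le\dots$, carries a share $\Theta_j\ge0$ of the moment of inertia. These shares obey

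$$
\sum_j\Theta_j=\Theta,\qquad 
\sum_j\Theta_j\omega_j^2=\kappa\equiv-\ell^2N\langle W\rangle,\qquad 
\sum_j\Theta_j\omega_j^4=D\equiv\frac NM\langle|\nabla\partial_\theta W|^2\rangle , \tag{2}
$$

which extend the sum rules of Refs. [3,7] to any $W$. Here $\kappa$ is the torsional spring constant. After a sudden rotation of the trap by a small angle $\alpha_0$, the angular signal is

$$
\alpha(t)=\alpha_0\sum_ja_j\cos\omega_jt,\qquad a_j=\Theta_j\omega_j^2/\kappa . \tag{3}
$$

This signal is the normalized torque, which is proportional to $\langle xy\rangle$ in an elliptical trap. An ideal torsion pendulum would have $a_1=1$ and $\omega_1^2=\kappa/\Theta$.

Our first result says when this ideal is reached. We work with the extended Gross-Pitaevskii equation (eGPE). Suppose that in the round trap the gas forms a stable crystal of density $\rho_0$, whose rotational symmetry is $n$-fold. Suppose also that its only zero modes are the global phase and the rotation of the crystal [13]. Define the overlap

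$$
c=\Big|\int\rho_0\,h(r)\,e^{i\ell\theta}\Big| ,
$$

which can be nonzero only if $n$ divides $\ell$. As $\epsilon\to0$, the softest mode always carries all of the inertia up to $O(\epsilon^2)$. Its frequency and visibility depend on the symmetry:

**(i)** If $c\neq0$, the response becomes single-mode: $a_1=1-O(\epsilon)$ and $\omega_1^2=(\kappa/\Theta)[1+O(\epsilon)]$.

**(ii)** If $c=0$, no mode oscillates at $\sqrt{\kappa/\Theta}$. There is a constant $b>0$ such that $\Theta\omega_1^2/\kappa\le1-b+O(\epsilon)$, while $\Theta\omega_j^2/\kappa\to\infty$ for $j\ge2$.

**(iii)** If $n$ does not divide $2\ell$, then $c=0$ and the soft mode disappears from the signal: $\omega_1^2=O(\epsilon^3)$ and $a_1=O(\epsilon)$.

Two droplets in an elliptical trap fall under (i), consistent with the success of the single-mode formula in Refs. [3,4]. A hexagon in an elliptical trap falls under (iii), whether it is a droplet supersolid, a honeycomb or a crystal of nearly isolated droplets. Its inertia resides in a mode that the measurement hardly sees.

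The sum rules also fix what is seen instead. Let $\beta=\langle x^2-y^2\rangle/\langle x^2+y^2\rangle$, and let $\omega_{\rm irr}^2=(\omega_y^2-\omega_x^2)/\beta$ and $\omega_{\rm rig}^2=(\omega_y^2-\omega_x^2)\beta$ be the irrotational and rigid-body predictions. Let $\omega_{\rm fast}^2$ be the mean of $\omega_j^2$ over $j\ge2$, weighted by $a_j$. At any ellipticity for which $\omega_1<\omega_{\rm rig}$,

$$
\omega_{\rm irr}^2\le\omega_{\rm fast}^2\le\frac{\omega_{\rm irr}^2}{1-\omega_1^2/\omega_{\rm rig}^2}. \tag{4}
$$

Take the hexagon parameters reported in Ref. [6]: in-plane trap frequencies of 43 and 53 Hz, $\beta\ge0.27$, and a soft mode near 3 Hz. Then $\omega_{\rm fast}$ lies less than 2% above $\omega_{\rm irr}$, whatever the value of $\Theta$.

Case (i) suggests the remedy, which is to give the deformation the symmetry of the crystal. One must still know $\kappa$, and this appears to require a calibrated potential. That requirement disappears for

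$$
W=\epsilon\,J_\ell(qr)\cos\ell\theta,\qquad \ell\ge2, \tag{5}
$$

where $J_\ell$ is a Bessel function. This pattern satisfies both $\partial_\theta^2W=-\ell^2W$ and $\nabla^2W=-q^2W$. The first curvature restores rotations of the crystal. The second shifts the center-of-mass (Kohn) mode, which without $W$ lies exactly at $\omega_\perp$ for any interaction [14]. Both effects are proportional to the same unknown $\langle W\rangle$, which cancels in their ratio.

To state this at finite $\epsilon$, choose two spectral windows that contain some weight: $\omega_j<\Lambda$ for the torsional response, and $|\omega_j^2-\omega_\perp^2|<\Delta$ for the center-of-mass response. Define their line centers by

$$
\frac1{\omega_T^2}=\frac{\sum' a_j/\omega_j^2}{\sum' a_j},\qquad 
\omega_K^2=\frac{\sum' p_j\,\omega_j^2}{\sum' p_j}. \tag{6}
$$

Primes restrict each sum to its window, and $p_j$ are the dipole oscillator strengths averaged over $x$ and $y$. When a window holds a single line, its center is simply the frequency of that line. Our main result is

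$$
\boxed{\;\frac{\Theta}{NM}=\frac{2\ell^2}{q^2}\,\frac{\omega_K^2-\omega_\perp^2+R}{\omega_T^2},\qquad 
|R|\le\Big(\frac{q^2\epsilon}{2M}\Big)^2\Big(\frac1\Delta+\frac1{2\Lambda^2}\Big).\;} \tag{7}
$$

Equation (7) holds at every $\epsilon$, for any stable eGPE ground state with nonzero mode frequencies, and for the exact many-body ground state. It assumes nothing about the number or shape of the droplets, their elasticity, or the uniformity of the modulation. The strength $\epsilon$ enters only the error bound, where a rough upper estimate is enough.

In case (i) the shift $\omega_K^2-\omega_\perp^2$ is of first order in $\epsilon$, while $R$ is of second order. If no other mode of the round trap is degenerate with the two Kohn modes, the windows can be chosen to hold only the torsional mode and the Kohn pair. The moment of inertia $\Theta_0$ of the *unperturbed* crystal is then

$$
\frac{\Theta_0}{NM}=\frac{2\ell^2}{q^2}\,\frac{\omega_K^2-\omega_\perp^2}{\omega_1^2}\,\big[1+O(\epsilon)\big]. \tag{8}
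$$

Here $\omega_K^2$ is the plain average of the two squared Kohn frequencies, so no amplitude remains.

The measurement thus has three steps:

1. Record the center-of-mass frequency in the round trap.
2. Record it again with the pattern (5) applied, using a displacement small compared with $1/q$.
3. Turn the pattern through an angle small compared with $1/\ell$, and record the frequency at which the crystal rocks.

A static image supplies the rigid-body value $\Theta_{\rm rig}/NM=\langle r^2\rangle$ for comparison.

To see the scale of the effect, take seven equal pointlike droplets, six of them on a ring of radius $r_0$. Choose $\ell=6$ and $qr_0\approx7.5$, the first maximum of $J_6$. Equation (8) gives $\omega_K^2-\omega_\perp^2\approx0.67\,\omega_1^2$. For a 48 Hz trap and an 8 Hz torsional mode, the Kohn mode moves by about 0.45 Hz. At fixed $\omega_1$ and $q$, superfluidity reduces this shift in proportion to $\Theta$. The shift is small, and trap drifts would call for interleaving the first two steps.

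Several ingredients have precedents. Statement (i) is a rotational form of the Gell-Mann–Oakes–Renner relation for a weakly pinned Goldstone mode [15]. Center-of-mass shifts have been used to measure the curvature of the Casimir-Polder potential [16], and our error estimates are of the Kato-Temple type [17]. Commensurability is known to control the rotation of shells in Coulomb clusters [18]. A potential shaped like the droplet ring has also been used in simulations to set a supersolid spinning [19]. The new elements are the classification (i)–(iii), and the combination of torsional and Kohn modes that yields Eqs. (7) and (8).

In conclusion, angular oscillation frequencies can measure the moment of inertia of a two-dimensional supersolid, provided that the trap deformation matches the crystal. A weak elliptical deformation cannot do so for a hexagon, while a sixfold Bessel pattern can. The method assumes zero temperature, linear response and a round harmonic trap, so it does not cover zigzag states in strongly elliptical traps. We have not computed the spectral gaps for particular dysprosium parameters. These gaps will set how strong a pattern can be used.

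Finally, Ref. [6] cautions that $\Theta$ need not translate into a superfluid fraction, since irrotational flow inside each droplet also lowers it. A test for flow *between* droplets is nevertheless available. Divide the cloud into cells with populations $N_\nu$ and in-plane centroids $\mathbf R_\nu$, and let $\Theta_{\rm cm}=M\sum_\nu N_\nu|\mathbf R_\nu|^2$. Within the eGPE, flow confined to the cells can never bring $\Theta$ below $\Theta_{\rm cm}$. Finding $\Theta<\Theta_{\rm cm}$ therefore shows that atoms pass from cell to cell as the crystal turns.

---

# Supplemental materials

## Sum rules

Let $K$ be one of $\partial_\theta,\partial_x,\partial_y$. We construct weights $m_j(K)\ge0$ such that

$$
\sum_jm_j=\begin{cases}\Theta,&K=\partial_\theta,\\ NM,&K=\partial_x,\partial_y,\end{cases}\qquad
\sum_jm_j\omega_j^2=\int\rho\,K^2V,\qquad
\sum_jm_j\omega_j^4=\frac1M\int\rho\,|\nabla KV|^2. \tag{S1}
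$$

The weights in the main text are $\Theta_j=m_j(\partial_\theta)$ and $p_j=[m_j(\partial_x)+m_j(\partial_y)]/2NM$. Equation (2) is the case $K=\partial_\theta$.

*Extended Gross-Pitaevskii theory.* The energy is

$$
E[\psi]=\int\Big(\frac{\hbar^2}{2M}|\nabla\psi|^2+V\rho\Big)+F[\rho],\qquad 
F=\frac12\int\rho\,(U*\rho)+\frac25\gamma\int\rho^{5/2},
$$

where $\rho=|\psi|^2$, $U$ is the contact plus dipolar interaction, and $\gamma>0$. Let $\psi>0$ be a minimizer at fixed $N$, with chemical potential $\mu$. We use the standard facts that $\psi$ is smooth and decays rapidly. Write $(\cdot,\cdot)$ for the real $L^2$ product, and set

$$
A=-\frac{\hbar^2\nabla^2}{2M}+V+F'[\rho]-\mu,\qquad Bu=Au+2\psi\,F''[\rho](\psi u).
$$

Then $A\psi=0$. On the space $\psi^\perp$ we have $A>0$ and $B\ge0$, both with discrete spectrum. For smooth $f$,

$$
A(f\psi)=-\frac{\hbar^2}{2M\psi}\nabla\cdot(\rho\nabla f),\qquad (f\psi,Af\psi)=\frac{\hbar^2}{2M}\int\rho|\nabla f|^2. \tag{S2}
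$$

A fluctuation $\psi+u+iv$ with $u\perp\psi$ obeys $\hbar\dot u=Av$ and $\hbar\dot v=-Bu$, up to a global phase. On $\psi^\perp$ define the mass and stiffness forms

$$
\mathcal M(u,u')=2\hbar^2(u,A^{-1}u'),\qquad \mathcal S(u,u')=2(u,Bu').
$$

The modes $u_j$ satisfy $\mathcal S(u_j,\cdot)=\omega_j^2\mathcal M(u_j,\cdot)$ and form a complete $\mathcal M$-orthonormal set. We put $m_j=\mathcal M(u_j,K\psi)^2$, so that $\sum_jm_j=\mathcal M(K\psi,K\psi)$.

For translations, Eq. (S2) gives $A(x\psi)=-(\hbar^2/M)\partial_x\psi$. Hence $\mathcal M(\partial_a\psi,\partial_b\psi)=NM\delta_{ab}$ for $a,b\in\{x,y\}$. For rotations, minimizing $E-\Omega L_z$ to lowest order in $\Omega$ gives $Av=-\hbar\Omega\,\partial_\theta\psi$. Hence $L_z=-2\hbar(v,\partial_\theta\psi)=\Omega\,\mathcal M(\partial_\theta\psi,\partial_\theta\psi)$. This proves the first sum rule.

Since $F$ is invariant under $K$, applying $K$ to the stationary eGPE gives

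$$
B\,K\psi=-(KV)\psi. \tag{S3}
$$

Therefore $\sum_jm_j\omega_j^2=\mathcal S(K\psi,K\psi)=-\int(K\rho)(KV)=\int\rho K^2V$. Equation (S3) also gives

$$
\omega_j^2\,\mathcal M(u_j,K\psi)=-\hbar^{-2}\mathcal M\big(u_j,A[(KV)\psi]\big).
$$

Squaring, summing over $j$ and using Eq. (S2) proves the third sum rule.

A sudden rotation of the trap prepares $u=\alpha_0\partial_\theta\psi$ and $v=0$, relative to the new equilibrium. By Eq. (S3), the torque is proportional to $\mathcal S(\partial_\theta\psi,u(t))=\alpha_0\sum_j\Theta_j\omega_j^2\cos\omega_jt$. This is Eq. (3).

*Many-body theory.* Let $|j\rangle$ be the exact eigenstates, with excitation energies $\hbar\omega_j$ above a nondegenerate ground state $|0\rangle$. Sum $K$ over the particles and put $m_j=2\hbar|\langle j|K|0\rangle|^2/\omega_j$.

The first rule in (S1) is then the cranking formula for $K=\partial_\theta$, and the Thomas-Reiche-Kuhn rule for translations. The invariance of the interaction gives $[K,H]=\sum_i(KV)(\mathbf r_i)$. The second rule is the expectation value of $[K,[K,H]]$, and the third is the $f$-sum rule for the operator $\sum_i(KV)(\mathbf r_i)$.

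## Error bound at finite pinning strength

We derive Eq. (7) using only Eq. (S1), so the proof covers both theories.

*Torsional window.* Let $a_>=\sum_{\omega_j\ge\Lambda}a_j$. Since $\sum_ja_j\omega_j^2=D/\kappa$, we have $a_>\le D/(\kappa\Lambda^2)$. By Eq. (6),

$$
\frac\Theta\kappa=\sum_j\frac{a_j}{\omega_j^2}=\frac{1-a_>}{\omega_T^2}+\sum_{\omega_j\ge\Lambda}\frac{a_j}{\omega_j^2}.
$$

The last sum lies between $0$ and $a_>/\omega_T^2$, because $\omega_T<\Lambda$. Thus

$$
\kappa-D/\Lambda^2\le\Theta\,\omega_T^2\le\kappa. \tag{S4}
$$

*Kohn window.* Put $\delta_j=\omega_j^2-\omega_\perp^2$ and $\delta_K=\omega_K^2-\omega_\perp^2$. Inserting the trap (1) into Eq. (S1) gives $\sum_jp_j=1$ and

$$
s\equiv\sum_jp_j\delta_j=\frac{\langle\nabla^2W\rangle}{2M},\qquad 
t\equiv\sum_jp_j\delta_j^2=\frac1{2M^2}\sum_{a,b}\langle(\partial_a\partial_bW)^2\rangle. \tag{S5}
$$

The lines inside the window contribute zero to $\sum_jp_j(\delta_j-\delta_K)=s-\delta_K$. For those outside, $|\delta_j|\ge\Delta>|\delta_K|$, so that $|\delta_j-\delta_K|\le2\delta_j^2/\Delta$. Hence

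$$
|s-\delta_K|\le2t/\Delta. \tag{S6}
$$

*Bessel pattern.* For the potential (5), $s=-q^2\langle W\rangle/2M$ and $\kappa=-\ell^2N\langle W\rangle$. This gives the exact identity

$$
\kappa=\frac{2\ell^2NM}{q^2}\,s. \tag{S7}
$$

Define $R=q^2\Theta\omega_T^2/(2\ell^2NM)-\delta_K$. Equations (S4), (S6) and (S7) give

$$
-\frac{2t}\Delta-\frac{q^2D}{2\ell^2NM\Lambda^2}\le R\le\frac{2t}\Delta. \tag{S8}
$$

It remains to bound $D$ and $t$. The functions $Z_\ell=J_\ell(qr)e^{i\ell\theta}$ obey $(\partial_x\pm i\partial_y)Z_\ell=\mp qZ_{\ell\pm1}$. Using $J_0^2+2\sum_{k\ge1}J_k^2=1$, we find for $\ell\ge2$

$$
|\nabla Z_\ell|^2=\frac{q^2}2(J_{\ell-1}^2+J_{\ell+1}^2)\le\frac{q^2}4,\qquad 
\sum_{a,b}|\partial_a\partial_bZ_\ell|^2=\frac{q^4}4(J_{\ell-2}^2+2J_\ell^2+J_{\ell+2}^2)\le\frac{q^4}4 .
$$

Since $W=\epsilon\,\mathrm{Re}\,Z_\ell$ and $\partial_\theta W=-\ell\epsilon\,\mathrm{Im}\,Z_\ell$, it follows that $D\le N\ell^2q^2\epsilon^2/4M$ and $t\le q^4\epsilon^2/8M^2$. Substitution in Eq. (S8) proves Eq. (7). Evaluating $D$ and $t$ on the actual density gives a tighter bound.

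## Weakly deformed traps

We now prove (i)–(iii) and Eq. (8) within the eGPE. Write $X=h\cos\ell\theta$ and $Y=h\sin\ell\theta$. We take $X$ to be smooth and not identically zero, with $|X|\le C(1+r^2)$ and $|\nabla X|\le C(1+r)$. Both the elliptical and the Bessel deformations qualify.

Let $\Sigma$ be the space with norm $\|u\|^2=\int[|\nabla u|^2+(1+r^2+z^2)u^2]$ in oscillator units, and $\Sigma^*$ its dual. The energy is $C^3$ on $\Sigma$, with derivatives bounded on bounded sets. This holds because $\Sigma\subset L^4\cap L^5$ and $U$ is a bounded Fourier multiplier.

The assumptions of the main text are, precisely:

- The round-trap minimizer $\psi_0$ is not axisymmetric.
- The kernel of $B_0$ on $\psi_0^\perp$ is spanned by $\partial_\theta\psi_0$.
- We follow the same crystal into the deformed trap. That is, the minimizers $\psi_\epsilon$ approach the set of rotated copies of $\psi_0$ in $\Sigma$.

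*Ground state.* For each $\epsilon$, let $\psi_0$ denote the rotated copy closest to $\psi_\epsilon$ in $L^2$. All constants below are uniform in its orientation. The difference $\eta=\psi_\epsilon-\psi_0$ satisfies $(\eta,\partial_\theta\psi_0)=0$ and $(\eta,\psi_0)=-(\eta,\eta)/2$.

On $\mathcal K=\{\psi_0,\partial_\theta\psi_0\}^\perp$, the operator $B_0$ is positive. It differs from the oscillator Hamiltonian by a bounded operator, so it is coercive there in the norm of $\Sigma$. Let $G$ be its inverse on $\mathcal K$, preceded by the projection onto $\mathcal K$. Subtracting the two stationary equations gives

$$
B_0\eta+\epsilon X\psi_0-(\mu_\epsilon-\mu_0)\psi_\epsilon=O(\|\eta\|^2+\epsilon\|\eta\|)\quad\text{in }\Sigma^*.
$$

Pairing with $\psi_0$ shows that $\mu_\epsilon-\mu_0=O(\epsilon+\|\eta\|)$. Projecting onto $\mathcal K$ then gives $\|\eta\|=O(\epsilon)$, and

$$
\eta=-\epsilon\,G(X\psi_0)+O(\epsilon^2). \tag{S9}
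$$

*Spectrum.* It follows that $A_\epsilon-A_0$ and $B_\epsilon-B_0$ are $O(\epsilon)$ as forms on $\Sigma$. Identify $\psi_\epsilon^\perp$ with $\psi_0^\perp$ by the rotation in the plane of these two functions, which is $1+O(\epsilon)$. Then

$$
\mathcal M_\epsilon=[1+O(\epsilon)]\mathcal M_0,\qquad |\mathcal S_\epsilon-\mathcal S_0|\le C\epsilon(\mathcal S_0+\mathcal M_0),
$$

where the second estimate uses the coercivity of $\mathcal S_0+\mathcal M_0$. By the min-max principle, each $\omega_j^2$ changes by $O(\epsilon)$. In particular, $\omega_2$ stays bounded away from zero.

The map $\partial_\theta:\Sigma\to\Sigma^*$ is bounded, and $\mathcal M$ is a bounded form on $\Sigma^*$. Thus $\Theta=\Theta_0+O(\epsilon)$ with $\Theta_0>0$. Finally $D=O(\epsilon^2)$, so that $\sum_{j\ge2}\Theta_j\le D/\omega_2^4=O(\epsilon^2)$.

*Case (i).* The net torque vanishes in equilibrium, so $\int\rho_\epsilon Y=0$. Hence $\int\rho_0Y=O(\epsilon)$ and $|\int\rho_0X|=c+O(\epsilon)$. Since $\kappa\ge0$,

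$$
\kappa=\ell^2c\,\epsilon+O(\epsilon^2). \tag{S10}
$$

Then $1-a_1\le D/(\kappa\omega_2^2)=O(\epsilon)$. Together with $\Theta_1=\Theta-O(\epsilon^2)$ and $\omega_1^2=a_1\kappa/\Theta_1$, this proves (i).

*Case (ii).* If $c=0$, then $\int\rho_0X=\int\rho_0Y=0$. Because $\partial_\theta X=-\ell Y$ and $\partial_\theta Y=\ell X$, both $X\psi_0$ and $Y\psi_0$ lie in $\mathcal K$. They are linearly independent, so the symmetric matrix

$$
\chi_{PQ}=2(P\psi_0,G\,Q\psi_0),\qquad P,Q\in\{X,Y\},
$$

is positive definite. Its eigenvalues do not depend on the orientation of $\psi_0$. Equation (S9) gives

$$
\kappa=\ell^2\epsilon^2\chi_{XX}+O(\epsilon^3). \tag{S11}
$$

Let $g$ be the projection of $G(Y\psi_0)$ onto $\psi_\epsilon^\perp$, and take the trial function $u=\partial_\theta\psi_\epsilon-\ell\epsilon g$. By Eq. (S3),

$$
\mathcal S(\partial_\theta\psi_\epsilon,g)=2\ell\epsilon(Y\psi_\epsilon,g)=\ell\epsilon\chi_{YY}+O(\epsilon^2).
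$$

Also $\mathcal S(g,g)=\chi_{YY}+O(\epsilon)$ and $\mathcal S(\partial_\theta\psi_\epsilon,\partial_\theta\psi_\epsilon)=\kappa$. Therefore

$$
\mathcal S(u,u)=\ell^2\epsilon^2(\chi_{XX}-\chi_{YY})+O(\epsilon^3),\qquad \mathcal M(u,u)=\Theta+O(\epsilon).
$$

The Rayleigh principle and Eq. (S11) yield

$$
a_1\le\frac{\Theta\omega_1^2}{\kappa}\le1-\frac{\chi_{YY}}{\chi_{XX}}+O(\epsilon). \tag{S12}
$$

This proves the first part of (ii), with $b$ the ratio of the smaller to the larger eigenvalue of $\chi$. The second part follows because $\kappa\to0$ while $\omega_2$ stays bounded away from zero.

*Case (iii).* A rotation by $2\pi/n$ preserves $\psi_0$ and $G$, and rotates the pair $(X,Y)$ by $2\pi\ell/n$. If $n$ does not divide $2\ell$, this angle is not a multiple of $\pi$. The only vector invariant under such a rotation is zero, so $c=0$. The only invariant symmetric matrices are multiples of the identity, so $\chi_{XX}=\chi_{YY}$. Equations (S11) and (S12) now give $a_1=O(\epsilon)$ and $\omega_1^2=O(\epsilon^3)$.

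*Proof of Eq. (8).* For the Bessel pattern, $c$ is proportional to the modulus of the Hankel transform of the $\ell$th angular harmonic of the column density. Whenever that harmonic is present, $q$ can be chosen so that $c\ne0$.

Fix $\Lambda$ below $\omega_2$ of the round trap. Fix $\Delta$ smaller than the distance from $\omega_\perp^2$ to every other squared frequency of that trap. For small $\epsilon$, the first window holds only $\omega_1$ and the second holds exactly two modes, each with $\delta_j=O(\epsilon)$.

These two modes have total weight at least $1-t/\Delta^2=1-O(\epsilon^2)$. Each has $p_j\le1/2$, since $\partial_x\psi$ and $\partial_y\psi$ are $\mathcal M$-orthogonal with squared norm $NM$. Their weighted and plain averages of $\omega_j^2$ therefore differ by $O(\epsilon^3)$.

Equations (S6), (S7) and (S10) give $\delta_K=q^2c\,\epsilon/2NM+O(\epsilon^2)$, so that $R/\delta_K=O(\epsilon)$. Equation (8) follows from Eq. (7) and $\Theta=\Theta_0+O(\epsilon)$.

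## Flow between droplets

In a slowly rotating eGPE state, write $v=(M\Omega/\hbar)\phi\psi$, so that the velocity field is $\Omega\nabla\phi$. By Eq. (S2), the equation $Av=-\hbar\Omega\,\partial_\theta\psi$ becomes

$$
\nabla\cdot\mathbf j=0,\qquad \mathbf j=\rho(\nabla\phi-\hat z\times\mathbf r),
$$

and $\Theta=M\int\rho|\nabla\phi|^2$. Here $\Omega\mathbf j$ is the current in the rotating frame. Since $\int\mathbf j\cdot\nabla\phi=0$, we have $\Theta_{\rm rig}-\Theta=M\int|\mathbf j|^2/\rho\ge0$.

For a cell $C_\nu$, let $\mathbf J_\nu$ be the in-plane part of

$$
\int_{C_\nu}\mathbf j=\oint_{\partial C_\nu}\mathbf r\,(\mathbf j\cdot d\mathbf S).
$$

It vanishes if no atoms cross the walls of the cell. The in-plane part of $\int_{C_\nu}\rho\nabla\phi$ is $N_\nu\hat z\times\mathbf R_\nu+\mathbf J_\nu$. The Cauchy-Schwarz inequality in each cell gives $\Theta\ge M\sum_\nu|N_\nu\hat z\times\mathbf R_\nu+\mathbf J_\nu|^2/N_\nu$. The triangle inequality then yields

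$$
\Big(M\sum_\nu|\mathbf J_\nu|^2/N_\nu\Big)^{1/2}\ge\sqrt{\Theta_{\rm cm}}-\sqrt\Theta .
$$

A deficit below $\Theta_{\rm cm}$ thus bounds the flow across the cell walls from below. The bound does not distinguish flow through the necks between droplets from flow through the surrounding halo.

## Fast modes in an elliptical trap

For an elliptical trap, $\partial_\theta V=M(\omega_y^2-\omega_x^2)xy$. Equation (2) then gives $D/\kappa=\omega_{\rm irr}^2$ and $\kappa/\Theta_{\rm rig}=\omega_{\rm rig}^2$, as in Ref. [7]. The first identity can be written as

$$
a_1\omega_1^2+(1-a_1)\,\omega_{\rm fast}^2=\omega_{\rm irr}^2 .
$$

Since $\omega_1\le\omega_{\rm fast}$, it implies $\omega_{\rm irr}^2\le\omega_{\rm fast}^2\le\omega_{\rm irr}^2/(1-a_1)$. Moreover, $\Theta_1\le\Theta\le\Theta_{\rm rig}$ gives $a_1\le\omega_1^2/\omega_{\rm rig}^2$. This proves Eq. (4).
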